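\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{que*}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Tt}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\slt}{\mathfrak{sl}}
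\newcommand{\spt}{\mathfrak{sp}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Weakly maximal representations]{Weakly maximal representations and the Maskit slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G_g$ be a closed surface group of genus $g\geq 2$. Weakly maximal
representations $\G_g\to\Sp(2n,\RR)$ with nonzero Toledo invariant form a closed
set of discrete and faithful representations which contains the maximal ones.
Ben Simon, Burger, Hartnick, Iozzi and Wienhard left open whether this set is
semialgebraic. We prove that it is semialgebraic if and only if $n\leq 2$. For
$n\geq 3$ it is not even a countable union of semialgebraic sets: a polynomial
family of Zariski dense representations meets it, up to a countable set, in the
closure of the Maskit slice.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

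Fix a closed oriented surface $\Sigma_g$ of genus $g\geq2$, with fundamental
group $\G_g$, and a simple Lie group $G$ of Hermitian type. Pulling back the
bounded K\"ahler class of $G$ attaches to each homomorphism $\rho:\G_g\to G$ a class
\[
\kappa(\rho)\in \mathrm H^2_{\rm b}(\G_g,\RR).
\]
Its value on the fundamental class of $\Sigma_g$ is the \emph{Toledo invariant}
$\T(\rho)$, and
\[
\T(\rho)\ \leq\ 2\,\|\kappa(\rho)\|\,|\chi(\Sigma_g)|\ \leq\ \operatorname{rank}(G)\,|\chi(\Sigma_g)|.
\]
One calls $\rho$ \emph{maximal} if both inequalities are equalities, and
\emph{weakly maximal} if the first one is \cite{W_thesis,BBHIW}. This gives subsets
\[
\Hom_{max}(\G_g,G)\subset\Hom^*_{wm}(\G_g,G)\subset\Hom_{wm}(\G_g,G)
\]
of $\Hom(\G_g,G)$, where the star indicates that $\T(\rho)\neq0$.

Ben Simon, Burger, Hartnick, Iozzi and Wienhard \cite{BBHIW} showed that these
sets are closed and that the representations in $\Hom^*_{wm}(\G_g,G)$ are discrete
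and faithful. When $G$ is of tube type, they also showed that limits of
Shilov--Anosov representations with $\T\geq0$ are weakly maximal. The set
$\Hom_{max}(\G_g,G)$ is semialgebraic \cite{BIW_tol}, and it is pointed out in
\cite[\S1.2]{BBHIW} that nothing of this kind is known for the two larger sets.
We settle the question for the symplectic groups.

\begin{thm}\label{thm:main}
The set $\Hom^*_{wm}(\G_g,\Sp(2n,\RR))$ is semialgebraic if and only if $n\leq2$,
and $\Hom_{wm}(\G_g,\Sp(2n,\RR))$ is semialgebraic if and only if $n=1$. In all
other cases neither the set nor its subset of Zariski dense representations is a
countable union of semialgebraic sets.
\end{thm}

The negative part holds because weak maximality detects discreteness of Kleinian
groups. Denote by $\HH$ the upper half-plane and by $\Mm\subset\HH$ the Maskit
slice of punctured torus groups (see \S\ref{sec:maskit}).

\begin{thm}\label{thm:slice}
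Let $0\leq k\leq n-2$ with $k\equiv n\pmod 2$. There is a real polynomial map
\[
\CC\to\Hom(\G_g,\Sp(2n,\RR)),\qquad \mu\mapsto\rho_\mu,
\]
with the following properties.
\begin{enumerate}
\item For $\mu\in\HH$ the representation $\rho_\mu$ is Zariski dense and
$\T(\rho_\mu)=k\,|\chi(\Sigma_g)|$.
\item $\rho_\mu$ is weakly maximal for every $\mu\in\ol\Mm$, and for at most
countably many $\mu\in\HH\setminus\ol\Mm$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:general}
If $G$ is adjoint of rank at least three, then $\Hom^*_{wm}(\G_g,G)$ is not a
countable union of semialgebraic sets.
\end{cor}

\begin{rem}
The halting set of a Blum--Shub--Smale machine is a countable union of
semialgebraic sets \cite{BCSS}. So in the cases above no such machine recognizes
weakly maximal representations, whereas maximality can be decided by one.
\end{rem}

Adding a trivial summand to $\rho_\mu$ removes the parity condition on $k$, at
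the cost of Zariski density. Our construction does not reach the value $k=n-1$.

\begin{que*}
Let $n\geq3$. Do the weakly maximal representations into $\Sp(2n,\RR)$ with
$\T=(n-1)|\chi(\Sigma_g)|$ form a semialgebraic set?
\end{que*}

The closest earlier result is Kapovich's theorem \cite{Kapovich} that the
discrete representations of a free group of rank two into $\mathrm{PSL}(2,\CC)$ do
not form a countable union of semialgebraic sets. The use of the Maskit slice in
Proposition~\ref{prop:wild} is his argument. His theorem says nothing directly
about weak maximality, since $\kappa(\rho)=0$ for \emph{every} representation into
$\SL(2,\CC)<\Sp(4,\RR)$, discrete or not. We make the class sensitive to
discreteness by bending, in the sense of Johnson--Millson and Mess
\cite{JM,Mess}, out of $\SL(2,\CC)$. The class is controlled during the bending
by quadratic forms which increase along axes. Such forms are a classical
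criterion for hyperbolicity \cite{Lewowicz}, and increasing families of symmetric
forms are used for maximal representations in \cite{BILW,W_mcg}.

\section{Weakly Maximal Representations and Semialgebraic Sets}

\subsection{Rotation Numbers}
Let $V$ be a real symplectic vector space. For a homomorphism $\rho$ from any
group $\Lambda$ to $\Sp(V)$ we again write $\kappa(\rho)$ for the pullback of the
bounded K\"ahler class. It is additive under direct sums. If
$j:\G_g\to\SL(2,\RR)$ lifts a hyperbolization, then $\kappa(j)=\pm\kappa_\Sigma$
according to its orientation, where $\kappa_\Sigma$ is the bounded fundamental
class. By \cite[\S1.1]{BBHIW}, a representation $\rho$ of $\G_g$ is weakly maximal
if and only if
\begin{equation}\label{eq:wm}
\kappa(\rho)=\lambda\,\kappa_\Sigma\quad\text{for some }\lambda\geq0,
\end{equation}
and then $\T(\rho)=\lambda|\chi(\Sigma_g)|$.

On the universal cover $\widetilde\Sp(V)$, the bounded K\"ahler class is a nonzero
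multiple of the coboundary of the \emph{rotation number}
$\Rot:\widetilde\Sp(V)\to\RR$. We use the following properties of $\Rot$, see
\cite{BG}. It is a nonzero continuous homogeneous quasimorphism, hence invariant
under conjugation and additive on commuting pairs. It takes values in $\frac12\ZZ$
on lifts of elements which have no eigenvalue of modulus one.

Choose a surjection from a free group $F$ onto $\Lambda$, and let
$\tilde\rho:F\to\widetilde\Sp(V)$ denote a lift of $\rho$. A surjection induces an
injection on $\mathrm H^2_{\rm b}$ \cite{Bouarich}. Therefore
\begin{equation}\label{eq:rot}
\kappa(\rho)=\kappa(\rho')\iff \Rot\circ\tilde\rho-\Rot\circ\tilde\rho'
\text{ is a homomorphism.}
\end{equation}
In particular the level sets of $\kappa$ in $\Hom(\G_g,\Sp(V))$ are closed.

The bounded K\"ahler class vanishes on amenable subgroups. It also vanishes on
$\SL(2,\CC)$, which is not of Hermitian type. We regard this group as a subgroup
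of $\Sp(4,\RR)$ by means of the symplectic form $\im\det$ on $\CC^2$.

\begin{lemma}\label{lem:dense}
If $\rho:\Lambda\to\Sp(V)$ has dense image, then $\kappa(\rho)\neq0$.
\end{lemma}
\begin{proof}
Otherwise $\Rot$ is a homomorphism on $\tilde\rho(F)$, and so on the full preimage
of $\rho(\Lambda)$ in $\widetilde\Sp(V)$. This preimage is dense. Thus $\Rot$ is a
nonzero homomorphism on the perfect group $\widetilde\Sp(V)$, which is absurd.
\end{proof}

\subsection{The Maskit Slice}\label{sec:maskit}
Let $A$ be the free group on $a,b$ and put $c=a^{-1}b^{-1}ab$. For $\mu\in\CC$
define $\sigma_\mu:A\to\SL(2,\CC)$ by
\[
\sigma_\mu(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\sigma_\mu(b)=-i\begin{pmatrix}\mu&1\\1&0\end{pmatrix}.
\]
The matrices
\[
\sigma_\mu(b^{-1}ab)=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad
\sigma_\mu(c)=\begin{pmatrix}-3&-2\\2&1\end{pmatrix}
\]
do not depend on $\mu$. The subgroup $A_0=\langle a,b^{-1}ab\rangle$ acts on the
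lower half-plane as the level two congruence group, and $c$ generates the
stabilizer in $A_0$ of the cusp $-1$.

The \emph{Maskit slice} $\Mm$ is the set of $\mu\in\HH$ for which $\sigma_\mu$ is
discrete and faithful, and the domain of discontinuity has an invariant component
uniformizing a once-punctured torus.

\begin{thm}[\cite{KS,Minsky,Miyachi}]\label{thm:maskit}\
\begin{enumerate}
\item For $\mu\in\Mm$ the lower half-plane is a component of the domain of
discontinuity of $\sigma_\mu(A)$, and its stabilizer is $A_0$.
\item $\partial\Mm\subset\HH$ is a properly embedded topological line in $\CC$, and
$\Mm$ is one of its two complementary components. For $\mu\in\HH$ the
representation $\sigma_\mu$ is discrete and faithful if and only if $\mu\in\ol\Mm$.
\item $\Mm$ has an inward pointing cusp at a dense set of points of $\partial\Mm$.
In particular $\partial\Mm$ contains no regular analytic arc.
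\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:generic}
For every $\mu\in\HH$ the group $\sigma_\mu(A)$ is Zariski dense in the real
algebraic group $\SL(2,\CC)$. It is dense for all but countably many
$\mu\in\HH\setminus\ol\Mm$.
\end{lemma}
\begin{proof}
The Zariski closure of $\sigma_\mu(A_0)$ is $\SL(2,\RR)$. Its Lie algebra is a
maximal subalgebra of $\slt(2,\CC)$, and it is not normalized by $\sigma_\mu(b)$
since $\mu\notin\RR$. This proves the first claim.

It follows that the Lie algebra of the closure of $\sigma_\mu(A)$ is an ideal, so
$\sigma_\mu(A)$ is discrete or dense. For $w\neq1$ the equation
$\sigma_\mu(w)=\pm\id$ is polynomial in $\mu$ and fails on $\Mm$, so it has
finitely many solutions. Hence $\sigma_\mu$ is faithful outside a countable set of
parameters, and Theorem~\ref{thm:maskit}(2) gives the second claim.
\end{proof}

\begin{prop}\label{prop:wild}
Suppose that $\ol\Mm\subset Z\subset\HH$ and that $Z\setminus\ol\Mm$ is countable.
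Then $Z$ is not a countable union of semialgebraic subsets of $\RR^2$.
\end{prop}
\begin{proof}
Assume that $Z=\bigcup_i Z_i$ with $Z_i$ semialgebraic. Every neighborhood of a
point of $\partial\Mm$ contains a nonempty open set disjoint from $\ol\Mm$, so no
such point is interior to $Z$. Thus $\partial\Mm$ is covered by the sets
$Z_i\setminus\operatorname{int}Z_i$. These are semialgebraic with empty interior,
so each lies in a real algebraic curve. By Baire's theorem one of these curves
contains an arc of $\partial\Mm$. A subarc avoiding the finitely many singular
points is a regular analytic arc, contrary to Theorem~\ref{thm:maskit}(3).
\end{proof}

\subsection{Rank at Most Two}
The positive part of Theorem~\ref{thm:main} follows from the description of
$\kappa(\rho)$ by boundary maps \cite{BIW_rig,BIW_tol}. Let $H$ be $\Sp(2,\RR)$,
$\Sp(2,\RR)\times\Sp(2,\RR)$ or $\Sp(4,\RR)$, or the corresponding adjoint group,
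and let $\rho:\G_g\to H$ be Zariski dense. Identify $\partial\G_g$ with $S^1$ by a
hyperbolization. There is a measurable equivariant map $\varphi$ from $S^1$ to the
Shilov boundary of $H$ which sends almost every pair to a transverse pair. The
class $\kappa(\rho)$ has a unique representative among the invariant alternating
$\mathrm L^\infty$ cocycles on $(S^1)^3$, namely half the Maslov index of
$(\varphi(x),\varphi(y),\varphi(z))$.

The class $\kappa_\Sigma$ is represented by half the orientation cocycle. So if
$\kappa(\rho)=\lambda\kappa_\Sigma$ with $\lambda\in\RR$, then $\lambda$ is the
Maslov index of a transverse triple:
\begin{equation}\label{eq:parity}
\lambda=\pm1\ \text{ if $H$ has rank one},\qquad
\lambda\in\{0,\pm2\}\ \text{ if $H$ has rank two}.
\end{equation}

Call $\sigma:\G_g\to\SL(2,\RR)$ \emph{elementary} if $\Ad\circ\sigma$ preserves a
line. This happens exactly when $\sigma$ is not Zariski dense, and then
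$\kappa(\sigma)=0$.

\begin{prop}\label{prop:low}
A representation into $\SL(2,\RR)$ is weakly maximal if and only if it is maximal
or elementary. A representation into $\Sp(4,\RR)$ lies in
$\Hom^*_{wm}(\G_g,\Sp(4,\RR))$ if and only if it is maximal, or the closure of its
conjugacy class contains a sum $j\oplus\sigma$ with $j$ maximal and $\sigma$
elementary.
\end{prop}
\begin{proof}
The first claim is immediate from \eqref{eq:wm} and \eqref{eq:parity}. For the
second, note that $\kappa$ is constant on the closure of a conjugacy class, and
that $\kappa(j\oplus\sigma)=\kappa_\Sigma$. So the stated condition is sufficient.

Conversely let $\kappa(\rho)=\lambda\kappa_\Sigma$ with $0<\lambda<2$. The closure
of the conjugacy class of $\rho$ contains a representation with reductive Zariski
closure $L$, and we replace $\rho$ by it. On a finite index subgroup of $\G_g$, the
class $\kappa(\rho)$ is pulled back from the adjoint group of the semisimple part
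$\mathfrak s$ of the Lie algebra of $L$. As $\lambda\neq0$, the algebra $\mathfrak s$
is not $0$, $\mathfrak{su}(2)$ or $\slt(2,\CC)$. By \eqref{eq:parity} it is not
$\spt(4,\RR)$ or $\spt(2,\RR)\oplus\spt(2,\RR)$. Hence
$\mathfrak s\cong\slt(2,\RR)$.

The bounded K\"ahler class of $\Sp(4,\RR)$ restricts to $m$ times that of
$\SL(2,\RR)$, and $\lambda=|m|$ by \eqref{eq:parity}. If $\RR^4$ is irreducible or a
sum of two standard $\mathfrak s$-modules, then $m\in\{0,\pm2\}$. So $\RR^4$ is the
sum of a standard and a trivial module, and $\lambda=1$. The group $L$ preserves
this splitting, so $\rho=j\oplus\sigma$ with $\sigma$ virtually abelian. Then
$\kappa(j)=\kappa_\Sigma$, and $j$ is maximal.
\end{proof}

\section{A Family of Representations into the Symplectic Group}

This section is devoted to the proof of Theorem~\ref{thm:slice}. We first explain
how the other statements of the introduction follow from it.

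\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:general}]
Maximal representations form a union of connected components of a real algebraic
set, hence a semialgebraic set. By the Tarski--Seidenberg theorem, the conditions
in Proposition~\ref{prop:low} therefore define semialgebraic sets. This is the
positive part of Theorem~\ref{thm:main}.

For $n\geq2$ apply Theorem~\ref{thm:slice} with $k=n-2$, which is nonzero when
$n\geq3$. In each of the remaining cases, the set in question pulls back under
$\mu\mapsto\rho_\mu$ to
\[
Z=\{\mu\in\HH\mid\rho_\mu\text{ is weakly maximal}\}.
\]
Polynomial preimages of semialgebraic sets are semialgebraic, so
Proposition~\ref{prop:wild} gives the negative part.

Finally let $G$ be adjoint of rank at least three. Its symmetric space contains a
tube type subdomain of the same rank, whose Euclidean Jordan algebra contains
$\operatorname{Sym}(3,\RR)$ \cite{FK}. This yields an algebraic homomorphism
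$\iota:\Sp(6,\RR)\to G$ which induces a holomorphic embedding of symmetric spaces.
Hence $\kappa(\iota\circ\rho)$ is a fixed positive multiple of $\kappa(\rho)$. By
\eqref{eq:wm}, the set $\Hom^*_{wm}(\G_g,G)$ pulls back under
$\mu\mapsto\iota\circ\rho_\mu$ to the set $Z$ for $n=3$.
\end{proof}

\subsection{Causal Families and Bending}\label{sec:bend}
Write $\Sigma_g=\Sigma'\cup\Sigma''$, where $\Sigma'$ is a one-holed torus with
fundamental group $A$ and boundary $c$. With $B=\pi_1(\Sigma'')$ we have
$\G_g=A*_{\langle c\rangle}B$. Let $d$ be a nonseparating simple closed curve in
$\Sigma''$ and put $P=\pi_1(\Sigma''\setminus d)$.

Let $\Tt$ be the tree dual to the lifts of $c$ and $d$ to the universal cover. An
oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. Let
$v_0$ be the vertex with stabilizer $P$. Choose edges $e_c$ and $e_d$ leaving
$v_0$, with stabilizers $\langle c\rangle$ and $\langle d\rangle$. The stabilizer of
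$t(e_c)$ is $A$, and $t(e_d)=sv_0$ for some $s\in B$. The group $B$ is generated
by $P$ and $s$.

\begin{defi}
A \emph{causal family} for $\rho:\G_g\to\Sp(V)$ assigns a quadratic form $q_e$ on
$V$ to each oriented edge $e$ of $\Tt$, in such a way that
\begin{enumerate}
\item $q_{\bar e}=-q_e$ and $q_{\g e}=q_e\circ\rho(\g)^{-1}$ for all $\g\in\G_g$;
\item $q_e+q_{e'}$ is positive definite whenever $e\neq e'$ and $o(e)=o(e')$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:hyp}
If $\rho$ has a causal family and $\g\in\G_g$ fixes no vertex of $\Tt$, then
$\rho(\g)$ has no eigenvalue of modulus one.
\end{lemma}
\begin{proof}
Let $e_0,e_1,\dots,e_m=\g e_0$ be consecutive edges on the axis of $\g$. The edges
$\bar e_i$ and $e_{i+1}$ are distinct and have the same origin, so
$q_{e_{i+1}}-q_{e_i}$ is positive definite. Summing over $i$ shows that
\[
q_{e_0}\circ\rho(\g)^{-1}-q_{e_0}
\]
is positive definite, and so is its Hermitian extension to $V\otimes\CC$. But this
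extension vanishes on every eigenvector whose eigenvalue has modulus one.
\end{proof}

For $x\in\{c,d\}$ let $z_x(u)$, $u\in[0,1]$, be a path in $\Sp(V)$ which starts at
the identity and commutes with $\rho(x)$. Suppressing $u$, define $z_e$ for all
oriented edges by
\[
z_{\g e_x}=\rho(\g)z_x\rho(\g)^{-1},\qquad z_{\bar e}=z_e^{-1}.
\]
For a vertex $v$ put $g_v=z_{e_1}\cdots z_{e_m}$, where $e_1,\dots,e_m$ is an edge
path from $v_0$ to $v$. Then $g_{t(e)}=g_{o(e)}z_e$ for every edge $e$. The
\emph{bent representation} is $\rho^u(\g)=g_{\g v_0}\rho(\g)$. It satisfies
\begin{equation}\label{eq:bend}
\rho^u(\g)\,g_v=g_{\g v}\,\rho(\g)\qquad\text{for all }\g\text{ and }v.
\end{equation}

\begin{prop}\label{prop:bend}
Assume that $\rho$ has a causal family and that $z_x(u)$ preserves $q_{e_x}$ for
$x\in\{c,d\}$ and all $u$. Then $\kappa(\rho^1)=\kappa(\rho)$.
\end{prop}
\begin{proof}
Set $q^u_e=q_e\circ g_{o(e)}^{-1}$. We claim that this is a causal family for
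$\rho^u$. Since $z_e$ preserves $q_e$, we have
\[
q^u_{\bar e}=-q_e\circ z_e^{-1}g_{o(e)}^{-1}=-q^u_e.
\]
Equivariance follows from \eqref{eq:bend}. Condition (2) persists because the
forms of all edges with a given origin are moved by the same linear map.

Lift $\rho^u$ to a continuous path $\tilde\rho^u:F\to\widetilde\Sp(V)$, and let
$w\in F$ have image $\g\in\G_g$. If $\g$ fixes a vertex $v$, then
$\rho^u(\g)=g_v\rho(\g)g_v^{-1}$ by \eqref{eq:bend}, so $\tilde\rho^u(w)$ stays in
one conjugacy class. If $\g$ fixes no vertex, then
$\Rot(\tilde\rho^u(w))\in\frac12\ZZ$ by Lemma~\ref{lem:hyp}. In both cases the
continuous function $u\mapsto\Rot(\tilde\rho^u(w))$ is constant. Now apply
\eqref{eq:rot}.
\end{proof}

\subsection{Discs and Quadratic Forms}\label{sec:discs}
We extend $\sigma_\mu$ from $A$ to $\G_g$. Choose a closed horodisc $D$ in the lower
half-plane, based at $-1$ and including its base point. Take it so small that its
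translates indexed by $A_0/\langle c\rangle$ are pairwise disjoint. Let $D'$ be the
closure of the complement of $D$ in $\CC\mathrm P^1$.

Choose a finite area hyperbolic structure on the interior of $\Sigma''$ and lift
its holonomy to $\sigma:B\to\SL(2,\RR)$. Since $\Sigma''$ has one boundary
component, $\tr\sigma(c)=-2$ \cite{Calegari}. After conjugating in $\SL(2,\CC)$ we
may therefore assume that $\sigma(c)=\sigma_\mu(c)$.

In a coordinate in which $c$ acts as $w\mapsto w+1$, the disc $D$ is a half-plane
with horizontal boundary, and $\sigma(B)$ preserves a horizontal line $\ell$.
Conjugate $\sigma$ by a vertical translation so that $\ell$ lies in $D$, far from
$\partial D$. Then $D'$ is a horodisc in one of the two hyperbolic planes bounded
by $\ell$. If the distance is large enough, the translates of $D'$ indexed by
$B/\langle c\rangle$ are pairwise disjoint and miss the axes of the conjugates of
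$d$ in $B$.

None of these choices depends on $\mu$. Together $\sigma_\mu$ and $\sigma$ define a
representation of $\G_g$, which we still call $\sigma_\mu$.

Put $D_{e_c}=D'$. Let $D_{e_d}$ be the closed disc bounded by the circle through the
fixed points of $\sigma(d)$ which is orthogonal to $\ell$, on the side away from
the limit set of $\sigma(P)$. Define closed discs $D_e$ for all oriented edges by
requiring that $D_{\g e}=\sigma_\mu(\g)D_e$ and that $D_{\bar e}$ be the closure of
the complement of $D_e$.

\begin{lemma}\label{lem:discs}
If $\mu\in\Mm$, then distinct edges with the same origin have disjoint discs.
\end{lemma}
\begin{proof}
It suffices to consider the vertices $t(e_c)$ and $v_0$.

The discs at $t(e_c)$ are the translates of $D$ indexed by $A/\langle c\rangle$. We
must show that $\sigma_\mu(\g)D\cap D=\emptyset$ for $\g\in A\setminus A_0$. By
Theorem~\ref{thm:maskit}(1), the two discs with their base points removed lie in
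different components of the domain of discontinuity. The base points lie in the
limit set. They are distinct, because the stabilizer of $-1$ in the discrete free
group $\sigma_\mu(A)$ is cyclic and $c$ is not a proper power.

The discs at $v_0$ are of two kinds. There is one disc orthogonal to $\ell$ for
each boundary geodesic of the convex hull of the limit set of $\sigma(P)$. These
discs are pairwise disjoint, since the boundary geodesics are disjoint and share
no endpoints. The other discs are the $P$-translates of $D'$, which are pairwise
disjoint by construction. They miss the boundary geodesics and are based at
parabolic limit points of $\sigma(P)$, so they also miss the discs of the first
kind.
\end{proof}

A closed round disc is the set $\{h\leq0\}$ for a unique Hermitian form $h$ on
$\CC^2$ of determinant $-1$. Two disjoint discs can be moved by $\SL(2,\CC)$ to
$\{|w|\leq r\}$ and $\{|w|\geq1/r\}$ with $r<1$. The sum of their forms is then
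\[
(r^{-1}-r)\big(|w_1|^2+|w_2|^2\big),
\]
which is positive definite. Hence, for $\mu\in\Mm$, the forms of the discs $D_e$
are a causal family for $\sigma_\mu$ on $V_0=\CC^2$, viewed as a real vector space.

The same construction applies to a lift $j:\G_g\to\SL(2,\RR)$ of a hyperbolization
of either orientation. To an edge $e$ we assign the disc orthogonal to
$\RR\mathrm P^1$ which is cut off by the corresponding geodesic, on the side of
$t(e)$. Restricting the forms of these discs to $\RR^2$ gives a causal family
for $j$.

Choose such lifts $j_1,\dots,j_{n-2}$, acting on copies $V_1,\dots,V_{n-2}$ of
$(\RR^2,\det)$, so that
\begin{enumerate}
\item[(a)] $\sum_i\kappa(j_i)=k\,\kappa_\Sigma$;
\item[(b)] $\tr j_i(d)=\tr\sigma(d)$ for every $i$;
\item[(c)] the translation lengths of the $j_i(c)$ are pairwise distinct.
\end{enumerate}
We achieve (a) by the choice of orientations. The lengths of $c$ and $d$ can be
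prescribed in Fenchel--Nielsen coordinates. The sign in (b) can be adjusted by
changing the lift, because $d$ is nonseparating.

On $V=V_0\oplus\dots\oplus V_{n-2}$, with symplectic form $\omega$, put
\[
\eta_\mu=\sigma_\mu\oplus j_1\oplus\dots\oplus j_{n-2}.
\]
Then $\kappa(\eta_\mu)=k\kappa_\Sigma$ for every $\mu$. For $\mu\in\Mm$ the direct
sums $q_e$ of the forms above are a causal family for $\eta_\mu$. The forms
$q_{e_c}$ and $q_{e_d}$ do not depend on $\mu$.

\subsection{The Bending Parameters}
Every Hermitian form of determinant $-1$ is equivalent under $\SL(2,\CC)$ to
\[
x+iy\mapsto2\det(x,y)=2\,\omega(x,iy),\qquad x,y\in\RR^2.
\]
Likewise every real binary form of determinant $-1$ is equivalent under
$\SL(2,\RR)$ to $2x_1x_2$. So for $x\in\{c,d\}$ there is a splitting
$V=L_x^+\oplus L_x^-$ into Lagrangians, compatible with the summands $V_i$, such
that
\[
q_{e_x}(v^++v^-)=2\,\omega(v^+,v^-),\qquad v^\pm\in L_x^\pm.
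\]
The stabilizer of $q_{e_x}$ in $\Sp(V)$ is the stabilizer of the splitting, which
we identify with $\GL(L_x^+)$. It contains $\eta_\mu(x)$. The plane $L_x^+\cap V_0$
is a real form of $\CC^2$, whose projectivization is the circle $\partial D_{e_x}$.

Let $z_c(u)\in\GL(L_c^+)$ act by $2^u$ on $L_c^+\cap V_0$ and trivially on the
other summands. It commutes with $\eta_\mu(c)$.

On $L_d^+\cap V_0$ the element $\eta_\mu(d)$ has the two real eigenvalues of
$\sigma(d)$. By (b) it acts on each line $L_d^+\cap V_i$, $i\geq1$, by one of
them. So there are nonzero linear maps
\[
N_i:L_d^+\cap V_0\to L_d^+\cap V_i
\]
commuting with $\eta_\mu(d)$. Extend $N=\sum_i N_i$ by zero on the other summands
of $L_d^+$, and put $z_d(u)=\id+uN\in\GL(L_d^+)$.

We define $\rho_\mu$ to be the representation obtained at time $u=1$ by bending
$\eta_\mu$ along these two paths. Writing $z_x=z_x(1)$, it is given by
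\begin{equation}\label{eq:rho}
\rho_\mu|_P=\eta_\mu|_P,\qquad \rho_\mu|_A=z_c\,\eta_\mu|_A\,z_c^{-1},\qquad
\rho_\mu(s)=z_d\,\eta_\mu(s).
\end{equation}
It depends polynomially on the real and imaginary parts of $\mu$. On the subgroup
$\G'=\langle A,P\rangle$ it splits as
\begin{equation}\label{eq:split}
\rho_\mu|_{\G'}=\tau_\mu\oplus j_1|_{\G'}\oplus\dots\oplus j_{n-2}|_{\G'},
\qquad\tau_\mu:\G'\to\Sp(V_0).
\end{equation}

\subsection{Zariski Closures}

\begin{lemma}\label{lem:block}
For $\mu\in\HH$ the group $\tau_\mu(\G')$ is Zariski dense in $\Sp(V_0)$. If
$\sigma_\mu(A)$ is dense in $\SL(2,\CC)$, then $\tau_\mu(\G')$ is dense in
$\Sp(V_0)$.
\end{lemma}
\begin{proof}
Write $z=z_c|_{V_0}$. By Lemma~\ref{lem:generic} the Zariski closure contains
$z\,\SL(2,\CC)z^{-1}$. It also contains the Zariski closure $H\cong\SL(2,\RR)$ of
$\sigma(P)$. The inclusion $\slt(2,\CC)\subset\spt(4,\RR)$ is the inclusion
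$\mathfrak{so}(3,1)\subset\mathfrak{so}(3,2)$ of a maximal subalgebra. As $H$ is
connected, it is enough to show that $H\not\subset z\,\SL(2,\CC)z^{-1}$.

Suppose the contrary, and let $J$ be multiplication by $i$. Then $H$ commutes with
$J$ and with $zJz^{-1}$. In coordinates with $L_c^+\cap V_0=\RR^2$ we have
$z(x+iy)=2x+\frac12iy$, and
\[
JzJz^{-1}(x+iy)=-\tfrac14x-4iy.
\]
So $H$ preserves the eigenspace $\RR^2$, and hence the circle $\partial D$. But the
only circle preserved by $H$ is $\ell\cup\{\infty\}$, which is different from
$\partial D$. This proves the first claim.

If $\sigma_\mu(A)$ is dense, the closure of $\tau_\mu(\G')$ has a nonzero Lie
algebra. By the first claim this is an ideal of $\spt(V_0)$, hence all of it.
\end{proof}

\begin{lemma}\label{lem:zariski}
For $\mu\in\HH$ the representation $\rho_\mu$ is Zariski dense in $\Sp(V)$.
\end{lemma}
\begin{proof}
Let $K=\prod_i\Sp(V_i)$, with Lie algebra $\mathfrak k$. By \eqref{eq:split} and
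Lemma~\ref{lem:block}, the group $\rho_\mu(\G')$ lies in $K$ and has Zariski dense
projection to each factor. If it were not Zariski dense in $K$, then by Goursat's
lemma two of the representations $\Ad\circ j_i|_{\G'}$ would be isomorphic. This
is excluded by (c).

So the Zariski closure of $\rho_\mu(\G_g)$ contains $K$. Since $\eta_\mu(s)\in K$, it
also contains $z_d$ by \eqref{eq:rho}. Let $\mathfrak l$ be its Lie algebra. Let
$Y\in\mathfrak{gl}(L_d^+)\subset\spt(V)$ be the projection onto $L_d^+\cap V_0$
along the other summands. Then $Y\in\mathfrak k$, $NY=N$ and $YN=N^2=0$. Therefore
\[
N=\Ad(z_d)Y-Y\in\mathfrak l.
\]
As a $K$-module,
\[
\spt(V)=\mathfrak k\oplus\bigoplus_{i<l}V_i\otimes V_l,
\]
where the summands $V_i\otimes V_l$ are irreducible and pairwise nonisomorphic. The
element $N$ has a nonzero component in $V_0\otimes V_i$ for every $i\geq1$. So
$\mathfrak l$ contains these summands, and also their brackets
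$[V_0\otimes V_i,V_0\otimes V_l]=V_i\otimes V_l$ for $1\leq i<l$. Thus
$\mathfrak l=\spt(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
For $\mu\in\Mm$ the representation $\eta_\mu$ has a causal family, and the paths
$z_c(u)$, $z_d(u)$ preserve $q_{e_c}$, $q_{e_d}$ respectively.
Proposition~\ref{prop:bend} gives
\[
\kappa(\rho_\mu)=\kappa(\eta_\mu)=k\,\kappa_\Sigma.
\]
Level sets of $\kappa$ are closed, so this holds for all $\mu\in\ol\Mm$. These
$\rho_\mu$ are weakly maximal by \eqref{eq:wm}. The Toledo invariant is locally
constant, so $\T(\rho_\mu)=k|\chi(\Sigma_g)|$ for every $\mu$. Together with
Lemma~\ref{lem:zariski} this proves (1).

Now let $\mu\in\HH$ be any parameter for which $\rho_\mu$ is weakly maximal. By
\eqref{eq:wm} and the value of the Toledo invariant,
\[
\kappa(\rho_\mu)=k\,\kappa_\Sigma=\sum_i\kappa(j_i).
\]
Restricting to $\G'$ and using \eqref{eq:split}, we obtain $\kappa(\tau_\mu)=0$. By
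Lemma~\ref{lem:dense} the group $\tau_\mu(\G')$ is not dense, and by
Lemma~\ref{lem:block} neither is $\sigma_\mu(A)$. According to
Lemma~\ref{lem:generic}, only countably many $\mu\in\HH\setminus\ol\Mm$ have this
property. This proves (2).
\end{proof}

\end{document}
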